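\documentclass[reqno]{amsart}

\usepackage{amsthm, amssymb}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathfrak{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title[Towers of algebras and the binomial theorem]
{\bf Towers of Algebras and the Binomial Theorem -- \\
Dimension, Freeness and Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Bergeron, Lam and Li proved that $\dim(A_n)=r^nn!$, with
$r=\dim(A_1)$, for every tower of algebras $\bigoplus_{n\ge0}A_n$
whose Grothendieck groups are graded dual Hopf algebras. Their
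argument counts paths in dual graded graphs. We obtain the formula in
a few lines by applying the binomial theorem to the class of the
regular module. Only one of the two Grothendieck groups is needed, and
duality plays no part. The same computation shows that $A_{m+n}$ is
free over $A_m\ot A_n$, and it gives the quantum and bi-tower versions
of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

This note is about a numerical constraint that a Hopf structure on
Grothendieck groups places on a tower of algebras. Bergeron, Lam and
Li \cite{BLL08,BLL} found the constraint by following the route
$$
\text{tower} \longrightarrow \text{dual Hopf algebras}
\longrightarrow \text{dual graded graphs} \longrightarrow
\text{path count}.
$$
We show that it can be read off from a single coproduct.

\subsection{The dimension theorem}
A tower of algebras $A$ has two Grothendieck groups: $G(A)$, built
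from all finitely generated modules, and $K(A)$, built from the
projective ones. Each has a product given by induction and a coproduct
given by restriction. The definitions are recalled in
Section~\ref{sec:towers}.

\begin{theorem}\label{thm:dim}
Let $A=\bigoplus_{n\ge0}A_n$ be a tower of algebras and put
$r=\dim(A_1)$. If at least one of $G(A)$ and $K(A)$ is a Hopf algebra
under induction and restriction, then $\dim(A_n)=r^nn!$ for all
$n\ge0$.
\end{theorem}

This contains \cite[Theorem 1.1]{BLL}, where both groups are assumed
to be Hopf algebras and to be dual to each other.

\subsection{From path counting to the binomial theorem}
The only earlier proof that we know is the one in \cite{BLL08,BLL}. It
has four ingredients:
\begin{itemize}
\item[(a)] the construction of dual graded graphs from dual Hopf
algebras, due to Hivert and Nzeutchap and to Lam and Shimozono (see
\cite[Section 3]{BLL});
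\item[(b)] the interpretation of the dimensions of the simple modules
$S_i$, and of their projective covers $P_i$, as numbers of paths;
\item[(c)] the formula $\dim(A_n)=\sum_i\dim(P_i)\dim(S_i)$;
\item[(d)] Fomin's enumeration of pairs of paths \cite{F}.
\end{itemize}
Gaetz \cite[Proposition 2.1]{Ga} later used the same path count to
find the orders of the groups in an $r$-dual tower of groups.

Our proof uses none of (a)--(d), because it never decomposes the
regular module. The class of $A_n$ is the $n$-th power of a primitive
element, so its coproduct is a binomial expansion, and one term of that
expansion gives $\dim(A_n)=nr\dim(A_{n-1})$.

\subsection{Origins of the argument}
For the symmetric groups it is classical that the regular
representation is a power of the primitive element of degree one, and
such powers are a basic tool in Zelevinsky's theory \cite{Z}.
Primitivity in degree one is also the reason that (a) works. The term
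that we extract is the counterpart of the identity
$DU^n=U^nD+nrU^{n-1}$ of Stanley \cite{S} and Fomin \cite{F}. Our
contribution is the observation that, applied directly to regular
modules, these ideas already prove the theorem for an arbitrary tower.

\subsection{Freeness and quantization}
The proof of Theorem~\ref{thm:dim} is in Section~\ref{sec:proof} and
is illustrated in Section~\ref{sec:ex}. It does not depend on the
later sections, which reuse the computation to prove a freeness
statement (Section~\ref{sec:free}) and the quantum dimension theorem
of \cite{BLL} (Section~\ref{sec:q}).

\section{From towers of algebras to Hopf algebras}\label{sec:towers}

This section contains only definitions, taken from \cite{BL,BLL}.
Algebras are over $\C$. Modules are finitely generated, and are left
modules unless we say otherwise. A \emph{tower of algebras} is a graded
algebra $A=\bigoplus_{n\ge0}A_n$, with multiplication maps
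$\rho_{m,n}\colon A_m\ot A_n\to A_{m+n}$, subject to three conditions.

\smallskip
\noindent(1) Every $A_n$ has its own structure of finite-dimensional
unital algebra, and $A_0\cong\C$.

\smallskip
\noindent(2) Every $\rho_{m,n}$ is an injective unital homomorphism of
algebras.

\smallskip
\noindent(3) Through $\rho_{m,n}$, the algebra $A_{m+n}$ is projective
both as a left and as a right $A_m\ot A_n$-module.

\smallskip
\noindent The unit of $A$ is then that of $A_0$, so $\rho_{n,0}$ and
$\rho_{0,n}$ are the obvious identifications.

For a finite-dimensional algebra $B$, the group $G_0(B)$ is generated
by the classes $[M]$ of $B$-modules, with a relation $[M]=[L]+[N]$ for
each exact sequence $0\to L\to M\to N\to0$. The group $K_0(B)$ is
defined in the same way from the projective modules. The regular
module $B$ has a class in both groups, and $[M]\mapsto\dim(M)$ is a
homomorphism from either group to $\Z$. Set
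$$
G(A)=\bigoplus_{n\ge0}G_0(A_n),\qquad K(A)=\bigoplus_{n\ge0}K_0(A_n).
$$
In either group, the product and coproduct are defined for an
$A_m$-module $M$ and an $A_n$-module $N$ by
$$
[M][N]=\big[A_{m+n}\ot_{A_m\ot A_n}(M\ot N)\big],\qquad
\Delta[N]=\sum_{k=0}^n\big[\Res^{A_n}_{A_k\ot A_{n-k}}N\big],
$$
and the unit is $1=[A_0]$. The definition of $\Delta$ includes the
usual identification of $G_0(A_k)\ot G_0(A_l)$ with
$G_0(A_k\ot A_l)$, under which $[M]\ot[N]=[M\ot N]$, and likewise for
$K_0$.

If one of these groups is a Hopf algebra, then its coproduct is an
algebra homomorphism for the product
$(a\ot b)(a'\ot b')=aa'\ot bb'$. This is the property that we shall
use. The two groups are \emph{graded dual Hopf algebras} if both are
Hopf algebras and the pairing
$\scal{[P],[M]}=\dim\Hom_{A_n}(P,M)$, extended by zero between
different degrees, makes the product of each adjoint to the coproduct
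of the other.

\section{Proof of Theorem \ref{thm:dim}}\label{sec:proof}

We work in one of $G(A)$, $K(A)$ that is a Hopf algebra. Put
$x=[A_1]$ and let $n\ge1$.

Inducing a regular module gives a regular module, since
$A_n\ot_BB\cong A_n$ for $B=A_1\ot A_{n-1}$. Thus $x[A_{n-1}]=[A_n]$,
and so
\begin{equation}\label{eq:power}
[A_n]=x^n.
\end{equation}
By the definition of $\Delta$ we have $\Delta x=x\ot1+1\ot x$. These
two summands commute and $\Delta$ is multiplicative, so the binomial
theorem gives
\begin{equation}\label{eq:binom}
\Delta[A_n]=(x\ot1+1\ot x)^n=\sum_{k=0}^n\binom nk\,[A_k]\ot[A_{n-k}].
\end{equation}
In bidegree $(1,n-1)$ this says
\begin{equation}\label{eq:res}
\big[\Res^{A_n}_{A_1\ot A_{n-1}}A_n\big]=n\,[A_1\ot A_{n-1}].
\end{equation}
Restriction does not change dimension, so
$\dim(A_n)=nr\dim(A_{n-1})$. Since $\dim(A_0)=1$, it follows that
$\dim(A_n)=r^nn!$. \qed

\begin{remark}\label{rem:bi}
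A \emph{bi-tower} \cite[Section 8.3]{BLL} carries two tower structures
on the same algebras $A_n$. In each Grothendieck group, one structure
defines the product and the other defines the coproduct. We never used
that induction and restriction are taken along the same map, so the
proof applies word for word to bi-towers.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Symmetric group algebras}
For $A_n=\C\s_n$, both groups are the Hopf algebra of symmetric
functions \cite{Z}, and $x$ is the Schur function $s_{(1)}$. Equation
\eqref{eq:power} is the identity
$s_{(1)}^n=\sum_{\lambda\vdash n}f^\lambda s_\lambda$, where
$f^\lambda$ counts the standard tableaux of shape $\lambda$. Equation
\eqref{eq:res} records that $\s_1\times\s_{n-1}$ has $n$ cosets in
$\s_n$.

\subsection{NilCoxeter algebras}
For the tower of nilCoxeter algebras, the regular module is the only
indecomposable projective module in each degree, and $K(A)=\Z[x]$
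\cite{Kho}. Here \eqref{eq:binom} describes the whole coproduct of
$K(A)$.

\subsection{The constant tower}
Taking $A_n=\C$ for all $n$ gives a tower with $r=1$ and
$\dim(A_2)=1$. The coefficient of $x\ot x$ is $1$ in $\Delta(x^2)$ and
$2$ in $(\Delta x)^2$, so $\Delta$ is not multiplicative, in agreement
with Theorem~\ref{thm:dim}.

\section{From dimension to freeness}\label{sec:free}

The other terms of \eqref{eq:binom} show that, under the hypothesis of
\cite[Theorem 1.1]{BLL}, the projective modules in Condition (3) are
free. We need two standard facts about a finite-dimensional
$\C$-algebra $B$ (see \cite{CR}).
\begin{itemize}
\item[(i)] A projective $B$-module is determined up to isomorphism by
its class in $K_0(B)$.
\item[(ii)] A projective right $B$-module $Q$ is determined up to
isomorphism by the numbers $\dim(Q\ot_BS)$, with $S$ simple. Indeed,
these are the multiplicities of the indecomposable projective right
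modules in $Q$.
\end{itemize}

\begin{cor}
If $G(A)$ and $K(A)$ are graded dual Hopf algebras, then $A_{m+n}$ is
free of rank $\binom{m+n}{m}$ both as a left and as a right
$A_m\ot A_n$-module.
\end{cor}

\begin{proof}
Write $B=A_m\ot A_n$ and $c=\binom{m+n}{m}$. Equation
\eqref{eq:binom}, read in $K(A)$, gives $[\Res_B^{A_{m+n}}A_{m+n}]=c[B]$
in $K_0(B)$. By (i), $A_{m+n}\cong B^{c}$ as left modules.

Every simple $B$-module has the form $S=M\ot N$. Pairing with the
class of a regular module computes dimension, so duality and
\eqref{eq:binom} give
$$
\dim(A_{m+n}\ot_BS)=\scal{[A_{m+n}],[M][N]}
=\scal{\Delta[A_{m+n}],[M]\ot[N]}=c\dim(S).
$$
The last number is $\dim(B^c\ot_BS)$. By Condition (3) and (ii),
$A_{m+n}\cong B^c$ as right modules.
\end{proof}

\section{Quantum version}\label{sec:q}

We follow the setting of \cite[Section 7]{BLL}. Let $A$ be a tower in
which each $A_n$ is filtered by left ideals
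$A_n=A_n^{(0)}\supset A_n^{(1)}\supset\cdots$. Extend $\Delta$ and
$\dim$ linearly to $G(A)_q=G(A)\ot\Z[q]$, and put
$$
[A_n]_q=\sum_{i\ge0}q^i\,\big[A_n^{(i)}/A_n^{(i+1)}\big],\qquad
\dim_q(A_n)=\dim\,[A_n]_q.
$$
Let $*$ be a graded associative $\Z[q]$-bilinear product on $G(A)_q$
with unit $1$. It makes $G(A)_q$ a \emph{$q$-twisted Hopf algebra} if
$\Delta$ is multiplicative when the tensor square is given the product
$$
(a\ot b)(a'\ot b')=q^{\deg(b)\deg(a')}\,(a*a')\ot(b*b').
$$
Write $(n)_q=1+q+\cdots+q^{n-1}$.

\begin{theorem}\label{thm:q}
Suppose that $G(A)_q$ is a $q$-twisted Hopf algebra, and that an
element $y\in G_0(A_1)$ of dimension $r$ satisfies $y^{*n}=[A_n]_q$
for all $n\ge0$. Then $\dim_q(A_n)=r^n(1)_q(2)_q\cdots(n)_q$.
\end{theorem}

Conditions (Q1)--(Q3) of \cite{BLL} give this hypothesis with
$y=\sum_i\dim(P_i)[S_i]$, where $S_i$ runs over the simple
$A_1$-modules and $P_i$ is its projective cover. This element has
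dimension $\dim(A_1)$. Theorem~\ref{thm:q} therefore includes the
quantum theorem of \cite{BLL}, which was proved there using quantized
dual graded graphs \cite{Lam}.

\begin{proof}
Put $X=y\ot1$ and $Y=1\ot y$, so that $\Delta y=X+Y$ and $YX=qXY$. For
$n\ge1$, the part of $\Delta[A_n]_q=(X+Y)^n$ in bidegree $(1,n-1)$ is
$$
\sum_{j=0}^{n-1}Y^jXY^{n-1-j}=(n)_q\,XY^{n-1}=(n)_q\;y\ot[A_{n-1}]_q.
$$
Taking dimensions gives $\dim_q(A_n)=(n)_q\,r\dim_q(A_{n-1})$. Since
$[A_0]_q=1$, the formula follows by induction.
\end{proof}

\end{document}
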